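# Constant-Time Logical Gates at Linear Cost Using Constant-Depth Decoding Windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transversal gates with correlated decoding run in constant time, but the existing schemes assume a supply of encoded magic states. In a distance-$d$ surface code, standard methods spend space-time volume of order $d^3$ on each such state, against $d^2$ for a transversal gate. We close this gap. For every CSS low-density parity-check code of length $n$, we give a universal architecture with constant time per logical gate and amortized volume $O(n)$ per gate, including the preparation of magic states from noisy physical operations. It has a constant threshold under circuit-level noise, and every decoding window has constant depth. As usual for such schemes, classical processing is not counted in the depth. With good codes, the architecture has constant time overhead and logarithmic space overhead. With surface codes, it prepares $M$ CCZ states in volume $O(d^2(M+d))$. We prove that this is optimal for factories built from transversal gates, syndrome rounds and patch growth.

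## I. Introduction

The cost of a fault-tolerant computation is governed by the space-time volume of its logical gates. A conventional surface-code gate is followed by $\Theta(d)$ syndrome rounds and occupies volume $\Theta(d^3)$. Correlated decoding reduces this to one round per transversal gate [2], and algorithmic fault tolerance extends the saving to circuits with measurement and feedback [3].

Zhang *et al.* [1] made such gates compatible with window decoding. They postpone each non-Clifford fixup until a window of $\Theta(d)$ rounds has been decoded, and they split the windows spatially for time-optimal circuits. Matching-based decoders were developed afterwards [4,5].

All of these schemes take fault-tolerant magic states as given. Distilling one in the surface code has volume $O(d^3)$ [6], and in Ref. [1] the fixup ancilla also waits for up to $\Theta(d)$ rounds. The factor $d$ saved on Clifford gates therefore returns with every non-Clifford gate. Zhou *et al.* conjectured that fast transversal gates save this factor in distillation as well, and noted that multi-stage factories may need extra rounds [3].

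Other progress has come from high-rate codes. Single-shot factories are known for specially structured codes [7]. For arbitrary CSS low-density parity-check (LDPC) codes, Xu *et al.* [8] obtained batched syndrome extraction and code switching at constant overhead, with non-Clifford gates at an overhead that grows slowly with the code size. Related state preparation and injection gadgets appear in Refs. [9,10]. For general circuits, constant space overhead has been achieved with almost logarithmic [11] and then logarithmic [12] time overhead.

In this work, we show that a non-Clifford gate asymptotically costs no more than storing a logical qubit for one round. A circuit of width $W$ and depth $D$ runs in depth $O(D)$ on $O(n(W+d)+d^{2+\epsilon})$ qubits, in any $[[n,k,d]]$ CSS LDPC code (Theorem 1). The idea is to finish distillation in a densely packed code, where one state costs $O(d^{\epsilon})$. Only then is the state expanded into a block of its own, using one round of checks.

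We also show that the additive term $nd$ is necessary for transversal surface-code factories. Tolerating $f$ faults requires $\Omega(f)$ syndrome rounds on patches of distance $\Omega(f)$, even with postselection and free operations on small patches (Theorem 2). The conjectured factor $d$ can thus be saved, but within this model only by producing $\Omega(d)$ states together.

The construction uses several known ideas. The gadget of Sec. III is a variant of the code switching of Ref. [8] that needs only product-state ancillas. Injection through codes of logarithmic distance, followed by distillation in a high-rate code, is also from Ref. [8]. We further use Knill's error correction [13], Reed–Solomon distillation [14,11], and parallelization by teleportation [15]. To our knowledge, the linear end-to-end cost, its constant-depth realization with batches of size $\Theta(d)$, and the matching lower bound are new.

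Section II fixes the model. Section III constructs the constant-depth windows, and Sec. IV builds the non-Clifford gates. Section V proves the lower bound. Section VI draws the consequences for large computations, and Sec. VII concludes.

## II. Preliminaries

### A. Circuits and noise

The physical operations are preparations of states on at most three qubits, CNOT and Pauli gates, $X$ and $Z$ measurements, and idling. Connectivity is unrestricted, as in Ref. [1]. Classical control selects operations within a fixed layout. Classical processing is noiseless and does not count toward depth, as in Refs. [3,8].

The noise is local stochastic: any $s$ given locations are all faulty with probability at most $p^s$. Faulty locations suffer Pauli errors or flipped outcomes, chosen arbitrarily as a function of the fault set.

We bound probabilities by weight enumerators [11]. For an event $\mathcal E$ determined by the faults, let $\Pr^*(\mathcal E)$ be the minimum of $\sum_{S\in\mathcal F}p^{|S|}$. The minimum is over families $\mathcal F$ of location sets such that $\mathcal E$ occurs only when some member of $\mathcal F$ is entirely faulty.

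Then $\Pr\le\Pr^*$, and $\Pr^*$ is subadditive. It is also submultiplicative for events determined by disjoint sets of locations. To see this, keep only the members of each family that lie within the relevant locations, and take unions.

Throughout, $\theta$ denotes a quantity $Cp^{c}$ with positive constants $C,c$. These may change from line to line but do not depend on any code size or circuit size. A random set $E$ is *sparse* if $\Pr^*(S\subseteq E)\le\theta^{|S|}$ for every $S$. A code block is *clean* if it differs from its ideal state by a Pauli error supported in a sparse set.

Each gadget below assumes something about its input and has a failure event. When an earlier failure breaks the assumption, we charge the run to that earlier failure.

### B. Correlated decoding

A decoding window is a binary matrix with bounded row and column weights. Columns are error variables and rows are detectors. The decoder returns a minimum-weight error with the observed detector values. The *residual* is the sum of the true and estimated errors. A *cluster* is a connected component of its support, where two variables are adjacent if they share a detector.

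The following lemma is standard [16], and Appendix A proves it.

**Lemma 1.**

(a) Sparseness is preserved by a union of boundedly many sets, and by taking neighbors under a relation of bounded degree. Sparse sets on disjoint ground sets, determined by disjoint locations, have a sparse union however many there are.

(b) Every cluster has zero syndrome, and at least half of it belongs to the true error. If the true error is sparse and there are $m$ variables, then a cluster of size at least $s$ occurs with $\Pr^*\le m\theta^s$.

## III. Correlated Decoding with Constant-Depth Windows

### A. Transposing two codes

By Gaussian elimination, the qubits of a CSS code can be partitioned into sets $I,O,P$ with the following property. For each $j\in I$ there are logical operators $X(x_j)$ and $Z(z_j)$ whose supports contain $j$ and lie in $\{j\}\cup P$ and $\{j\}\cup O$, respectively. These operators form a logical basis. For the surface code, take $I$ to be a corner, with the rest of the top row in $O$ and the rest of the left column in $P$.

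Let $A$ and $B$ be CSS LDPC codes with parameters $[[n_A,k_A,d_A]]$ and $[[n_B,k_B,d_B]]$. Write $x_j,z_j$ for the logical vectors of $A$ and $x'_l,z'_l$ for those of $B$. The *transposition* acts on an $n_A\times n_B$ array.

1. Each column in $I_B$ holds an input block of $A$. Columns in $O_B$ are prepared in $|0\rangle^{\otimes n_A}$, and columns in $P_B$ in $|+\rangle^{\otimes n_A}$. An input may also be replaced by either product state, and is then called *bare*.
2. Measure the $X$ checks and then the $Z$ checks of $A$ on every column, once.
3. Do the same with the checks of $B$ on every row.
4. Measure all qubits of the rows in $O_A$ in the $Z$ basis, and those of the rows in $P_A$ in the $X$ basis.
5. Decode, and apply a Pauli correction to the rows in $I_A$. These rows are the outputs.

**Lemma 2.** The transposition has constant depth and uses $O(n_An_B)$ qubits. It moves logical qubit $j$ of input $l$ to logical qubit $l$ of output $j$. A bare input yields logical $|0\rangle$ or $|+\rangle$ states. If the union of the input errors is sparse, then each output is clean outside an event with
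$$\Pr{}^*\le n_An_B\,\theta^{\min(d_A,d_B)}.$$

*Proof.* **Noiseless action.** The operators $X(x_j\otimes x'_l)$ and $Z(z_j\otimes z'_l)$ obey the Pauli relations and commute with every measurement. Initially they act as logical operators of input $l$; for a bare input, the one of matching type equals $+1$. Finally they act as logical operators of output $j$, up to signs measured in step 4. The checks of each output have the values found in step 3. A Pauli correction therefore gives the stated action.

We write out the $Z$ part of this correction; the $X$ part is symmetric. Let $a$ and $b$ be the $X$-check matrices of $A$ and $B$. Arrange the $X$-type outcomes of steps 2, 3 and 4 in binary matrices $t$, $s$ and $m$. A subscript on a matrix selects a row.

Fix a linear map $\rho$ that sends each valid $X$ syndrome of $B$ to a vector with that syndrome, and whose image is orthogonal to every $x'_l$. The correction on output $j$ is $Z$ applied to the vector
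$$\rho(s_j)+\sum_l\Big(\sum_{i\in\operatorname{supp}x_j\setminus\{j\}}m_i\cdot x'_l\Big)z'_l. \tag{1}$$

**The window.** Represent the $Z$ errors and flipped outcomes by four matrices:

- $u$ holds data errors before step 2;
- $f$ holds flips of $t$;
- $e$ holds flips of $s$;
- $h$ holds data errors after step 3, including flips of $m$.

A data error $g$ between the two $X$-check measurements is equivalent to adding $g$ to $u$ and $ag$ to $f$. Every circuit fault thus contributes boundedly many nearby variables, and $(u,f,e,h)$ is sparse by Lemma 1(a).

These errors shift $t$ by $au+f$, shift $s$ by $ub^T+e$, and shift $m$ by $u+h$. Let $R$ consist of $P_B$ and all input columns except bare $|0\rangle$ columns. The detectors are $t$ on columns $R$, the matrix $as+tb^T$, and $s+mb^T$ on rows $P_A$. All vanish in the absence of faults, and they form a window of bounded degree.

Decode this window, undo the estimated errors, and apply (1). From now on $(u,f,e,h)$ denotes one cluster of the residual. It satisfies
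$$(au+f)\big|_{\text{columns }R}=0,\qquad ae=fb^T,\qquad (e+hb^T)\big|_{\text{rows }P_A}=0. \tag{2}$$
By Lemma 1(b), we may assume that every cluster has size less than $\min(d_A,d_B)$. The error on output $j$ is linear in the residual. By (1), this cluster contributes
$$E_j=(u+h)_j+\rho(u_jb^T+e_j)+\sum_l\Big(\sum_{i\in\operatorname{supp}x_j\setminus\{j\}}(u+h)_i\cdot x'_l\Big)z'_l .$$

**A local representative of $E_j$.** Let $T$ be the set of rows on which $u$ or $e$ is nonzero. Since $|T|<d_A$, any vector of $\ker a$ supported in $T$ is a $Z$ stabilizer of $A$, and so is orthogonal to $x_j$. Hence there is a row vector $\lambda$ such that $\lambda a$ agrees with $x_j$ on $T$. Define
$$v=x_jh+\lambda f .$$
The last two equations in (2) give
$$vb^T=x_jhb^T+\lambda ae=x_j(hb^T+e)=h_jb^T+e_j. \tag{3}$$
In particular $e_j$ is a valid syndrome, and so $E_jb^T=vb^T$. For $l\in I_B\cap R$, the support of $x'_l$ lies in $R$. The first equation in (2) then gives
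$$v\cdot x'_l=(x_jh+\lambda au)\cdot x'_l=x_j(u+h)\cdot x'_l=E_j\cdot x'_l .$$
Thus $Z(v+E_j)$ is a product of stabilizers and logical $Z$ operators on qubits known to be in $|0\rangle$. We may replace $E_j$ by $v$.

Project each variable to the Tanner graph of $b$, sending entries of $u,f,h$ to their qubit and entries of $e$ to their check. The support of $v$ lies in the projection of the cluster, so $|v|<d_B$. If the cluster contains no entry of $h_j$ or $e_j$, then (3) shows that $v$ is a stabilizer. The output error is therefore equivalent to one supported in the set $Y_j$, defined as the union of the projections of the clusters that contain such an entry.

**$Y_j$ is sparse.** Add a copy of the Tanner graph to the graph of variables. Join vertices of the copy at distance at most two, and join each entry of $h_j$ and $e_j$ to its projection. The resulting graph has bounded degree $\Delta$. Adjacent variables have equal or adjacent projections, so each cluster contributing to $Y_j$ is connected to its own projection.

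Suppose $S\subseteq Y_j$ is nonempty. Let $U$ be the union of the contributing clusters whose projections meet $S$, together with those projections. Then $U$ contains $S$, and every component of $U$ meets $S$. At least a quarter of $U$ consists of true errors.

There are at most $2^{\Delta\sigma}$ such sets of size $\sigma$ (Appendix A). Hence
$$\Pr{}^*(S\subseteq Y_j)\le\sum_{\sigma\ge|S|}2^{(\Delta+1)\sigma}\theta^{\sigma/4}\le\big(2^{\Delta+2}\theta^{1/4}\big)^{|S|}$$
for small $p$. The $X$ errors and the faults in the correction add two more sparse sets. ∎

### B. Refreshing a block

A transposition with only bare inputs prepares clean logical $|0\rangle$ or $|+\rangle$ blocks, which we call *fresh*. To *refresh* a block, make a Bell pair from two fresh blocks and teleport the block through it [13]. Decode the two transversal measurements separately, and apply the logical Pauli correction.

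The input error reaches the output only through this logical correction. If the fresh blocks did not fail, two facts follow.

- Whatever Pauli error the input carries, the output is clean up to a logical Pauli operator. Its sparseness constants do not depend on the input.
- If the input is clean, that logical operator is trivial outside an event with $\Pr^*\le n\theta^d$. This follows from Lemma 1, since clusters smaller than $d$ are stabilizers.

Call a circuit a *CSS circuit* if it consists of $|0\rangle$ and $|+\rangle$ preparations, CNOTs, $X$ and $Z$ measurements, and outcome-dependent Paulis. We run it transversally and refresh every block after each layer. This takes constant depth per layer. The constants in $\theta$ do not deteriorate, since every block is only boundedly many steps from a fresh one.

Fix a *dense code* $\mathcal D$. This is a good CSS LDPC code with length $N=O(d)$, dimension $K\ge d$ and distance at least $d$. Such codes exist at geometrically spaced lengths, with linear-time decoders for errors of weight up to $\Omega(N)$ [17]. We call its $K$ logical qubits *lanes*.

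Taking $(A,B)=(\mathcal D,Q)$ yields $K$ fresh blocks of any code $Q$ of length $n$, at cost $O(n)$ each. In particular, fresh dense blocks cost $O(d)$ each, in batches of cost $O(d^2)$. A CSS circuit on dense blocks acts identically on all lanes, except that its Pauli gates may depend on the lane.

## IV. Constant-Time Non-Clifford Gates with Dense Distillation

Write $|\mathrm{CCZ}\rangle=\mathrm{CCZ}|{+}{+}{+}\rangle$. Each logical qubit of the computation occupies the first logical qubit of its own block. Any other logical qubits of the block are unused.

**Theorem 1.** Fix $w$ and $0<\epsilon<1$. There are constants $p_0,c>0$ such that the following holds for $p<p_0$. Let $Q$ be any $[[n,k,d]]$ CSS code with $k\ge1$ and $d\ge2$ whose check matrices have row and column weights at most $w$.

(a) One can prepare $M$ clean copies of $|\mathrm{CCZ}\rangle$, encoded in $Q$, in depth $O(1)$ on
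$$O\big(n(M+d)+d^{2+\epsilon}\big)$$
qubits. The failure event has $\Pr^*=O(nM(p/p_0)^{cd})$.

(b) Consider any adaptive circuit of width $W$ and depth $D$ made of Pauli, $H$, CNOT and CCZ gates, with $X$- and $Z$-basis preparations and measurements. It can be simulated in depth $O(D)$ on $O(n(W+d)+d^{2+\epsilon})$ qubits. The output distribution has total variation error $O(nWD(p/p_0)^{cd})$.

(c) Every decoding window covers one constant-depth gadget and has $O(nd)$ variables. It is decoded in expected time polynomial in $n$, independently of $W$ and $D$.

The circuit may also contain $S$ and $T$ gates if $d^{2+\epsilon}$ is replaced by $d^{O(1)}$.

We prove (a) and (b) in this section. The running time in (c) is proved in Appendix C, and the last sentence in Appendix B.

### A. Noisy injection

Let $B_0$ be a single physical qubit, and let $B_i$ be the surface code of distance $2^i$. Let $i_*$ be the least positive integer with $d_*=2^{i_*}\ge\log_2d$. We inject $K$ physical qubits into a dense block as follows.

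1. For each lane separately and for $i=1,\dots,i_*$, transpose from $B_{i-1}$ to $B_i$ and refresh. The fresh blocks come from private transpositions with $A=B=B_i$.
2. Pack the $K$ resulting blocks into one dense block by a transposition with $(A,B)=(B_{i_*},\mathcal D)$.
3. Refresh the dense block.

A three-qubit state is injected by treating each of its qubits in this way. Different lanes may receive different states. The depth is $O(\log d)$, and the volume is $d\,\mathrm{polylog}(d)$.

For a given lane, some failure occurs in step 1 with
$$\Pr{}^*\le\sum_{i\ge1}2^{O(i)}\theta^{2^{i-1}}=O(\theta).$$
Even then, the final block is clean up to a logical Pauli, unless the fresh blocks of its last refresh failed. The errors of the $K$ final blocks are determined by disjoint locations, so their union is sparse. The packing therefore fails, counting those last fresh blocks, with
$$\Pr{}^*\le d\,\mathrm{poly}(d_*)\,\theta^{d_*}=O(\theta).$$

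Call a lane *bad* if its own chain or the packing fails. This event has $\Pr^*\le\theta$, and it is determined by locations used by no other injection. Outside an event with $\Pr^*\le\mathrm{poly}(d)\theta^d$, step 3 leaves a clean block with logical Pauli errors only on bad lanes.

We now use gate teleportation. Let $G$ be a diagonal gate with entries $G(x)$. Apply CNOTs from the data to the state $G|{+}\cdots{+}\rangle$, and measure that state in the $Z$ basis. Outcome $\mu$ applies the diagonal gate $G(x\oplus\mu)$ to the data.

If $G$ is a diagonal Clifford gate, only a Pauli fixup is needed. If $G=\mathrm{CCZ}$, the fixup $C_\mu$ is a product of CZ and $Z$ gates.

A *noisy call* to CCZ on three dense blocks thus uses two rounds of injection. The first supplies $|\mathrm{CCZ}\rangle$ to every lane. The second supplies $C_\mu|{+}{+}{+}\rangle$ to each lane, according to that lane's outcome. The call is exact on every lane that is not bad in either round. On a bad lane it applies some operator to the three qubits of that lane.

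### B. Distillation in the dense code

An $(n_0,k_0,t)$ *protocol* is a CSS circuit containing one layer of $n_0$ calls to CCZ on disjoint qubits. It must apply $k_0$ CCZ gates exactly to any input, even if up to $t$ calls are replaced by arbitrary operations. Appendix B gives a constant-size protocol with
$$t\ge1,\qquad k_0\ge t+1,\qquad n_0\le(t+1)^{1+\epsilon/2}. \tag{4}$$

A level-0 protocol is one noisy call. A level-$\ell$ protocol runs $k_0^{\ell-1}$ copies of the basic protocol in parallel. For each $i\le n_0$, the $i$th calls of all copies are performed together by one level-$(\ell-1)$ protocol. Level $\ell$ therefore applies $k_0^\ell$ gates using one layer of $n_0^\ell$ noisy calls.

Fix a lane, and call a protocol of positive level bad if more than $t$ of its subprotocols are bad. Otherwise each copy sees errors on at most $t$ calls. Expanding those errors in Pauli operators shows that the protocol is then exact.

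The badness of different subprotocols is determined by disjoint locations. If $\beta_\ell$ bounds $\Pr^*$ of badness at level $\ell$, we can therefore take $\beta_\ell=2^{n_0}\beta_{\ell-1}^{t+1}$. It follows that
$$\beta_L\le(2^{n_0}\beta_0)^{(t+1)^L}.$$
Choose the least $L$ with $(t+1)^L\ge d$. Since $\beta_0\le\theta$, all $K$ lanes are exact outside an event with $\Pr^*\le K\theta^d$.

Run the level-$L$ protocol on dense blocks prepared in $|+\rangle$. By (4), it produces $k_0^L\ge d$ triples of blocks, holding at least $d^2$ copies of $|\mathrm{CCZ}\rangle$. It uses $O(Ln_0^L)$ blocks for $O(\log d)$ layers, and $n_0^L=O(d^{1+\epsilon/2})$. Including injections and incomplete batches of fresh blocks, its volume is
$$d\,n_0^L\,\mathrm{polylog}(d)+O(d^2\log d)=O(d^{2+\epsilon}). \tag{5}$$

This factory can be run in constant depth. Cut every physical wire between consecutive time steps and reconnect it by teleportation [15]. After the preparations, all gates are Clifford. Teleportation byproducts and Pauli corrections can therefore be propagated in software, and the decoders run in their original order.

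The only other adaptive choice is the second round of injection, so two constant-depth stages suffice. Each old location is replaced by boundedly many new ones, whose faults act as Pauli faults of the original circuit. The analysis holds with $p$ replaced by $O(p)$, and (5) now bounds the number of qubits.

### C. Expansion and logical gates

To obtain $M$ states, run $\lceil M/d^2\rceil$ dense factories and keep $\lceil M/K\rceil$ output triples. Transpose each kept block with $(A,B)=(\mathcal D,Q)$, using bare $|0\rangle$ columns for the other $k-1$ inputs. The total number of qubits is
$$O\big((M/d^2+1)\,d^{2+\epsilon}\big)+O\big((M/K+1)\,Nn\big)=O\big(n(M+d)+d^{2+\epsilon}\big),$$
since $d^\epsilon\le n$. The failure events sum to $nM\,\mathrm{poly}(d)\,\theta^d$, and the polynomial is absorbed into $\theta^d$. This proves (a).

Running the same factory on $|{+}{+}1\rangle$ supplies the states $\mathrm{CZ}|{+}{+}\rangle$. These implement CZ by gate teleportation. A CCZ gate then consumes one $|\mathrm{CCZ}\rangle$ state and at most three CZ fixups, which are applied immediately. For $H$, apply CZ between the data and a fresh $|+\rangle$ block, and measure the data in the $X$ basis.

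Each logical layer is thus a constant-depth adaptive CSS circuit consuming $O(W)$ resource blocks. These are made in constant depth on qubits that are reused from layer to layer. Summing the failure events over all layers proves (b).

Every window belongs to one transposition or one transversal measurement. The largest have $O(nd)$ variables, as claimed in (c).

## V. Minimum Volume of Transversal Factories

We now consider unrotated surface-code patches. A patch of distance $\ell$ has qubits at the points $(i,j)$ with $0\le i,j\le2\ell-2$ and $i+j$ even. Its $X$ checks sit at (even, odd) points, and its $Z$ checks at (odd, even) points. The operator $\bar Z$ lies on the top row and $\bar X$ on the left column.

Fix $\delta\ge1$. The *seed* of a patch is its corner subpatch of distance $\delta$, or the whole patch if that is smaller. A *transversal factory* is an adaptive protocol, possibly postselected, made of the following operations.

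1. Prepare all qubits of a patch in $|0\rangle$ or all in $|+\rangle$, or measure them all in one of these two bases.
2. Apply Pauli gates, transversal CNOTs between patches of equal size, or fold-transversal $H$ and $S$ gates [18].
3. Measure the checks of a patch once.
4. Grow a patch by adding $|0\rangle$ and $|+\rangle$ qubits, with $|0\rangle$ along the top row and $|+\rangle$ along the left column. Shrink a patch by the corresponding measurements.
5. Apply arbitrary noiseless operations jointly to all seeds and to any number of extra qubits.

The last item makes perfect magic states of distance $\delta$ free.

A fault is a flipped check outcome or a single-qubit Pauli error. Fix one output triple of patches, of distance greater than $\delta$. The factory *tolerates $f$ faults* if every accepted run with at most $f$ faults yields exactly the encoded $|\mathrm{CCZ}\rangle$ on this triple, after one noiseless syndrome round on it and a Pauli correction. The correction may depend on the entire measurement record, so any correlated decoder is allowed.

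**Theorem 2.** Suppose a transversal factory tolerates $f$ faults. Let an accepted fault-free run contain $V$ syndrome rounds on patches of distance greater than $\delta$, counted per patch. Then
$$2V+6\delta>f .$$

*Proof.* Fix the complete record of the run, which also fixes the circuit. Regard the patches of distance greater than $\delta$ as wires. A wire begins with a preparation or with growth past $\delta$. It ends with a measurement, with shrinking to distance at most $\delta$, or at the end of the run.

A *flow* is a labeling of the wires by Pauli operators, up to phase, that propagates through the logical Clifford gates. At a preparation or measurement in the $Z$ basis its label must be $I$ or $Z$. In the $X$ basis it must be $I$ or $X$. The other wire ends are unconstrained.

Some flow is nontrivial on the output triple. To see this, start every unconstrained wire in $|0\rangle$, and measure every unconstrained wire outside the triple in the $Z$ basis. This stabilizer circuit leaves the triple in a stabilizer state. Its stabilizers are, up to sign, the restrictions of those propagated initial stabilizers that commute with all measurements. Any nonidentity stabilizer gives the required flow.

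Let $Z_{\rm out}$ and $X_{\rm out}$ be the parts of $\bar Z$ and $\bar X$ outside the seed. Realize the label $X^\alpha Z^\beta$ by the physical operator $X_{\rm out}^\alpha Z_{\rm out}^\beta$. Insert this operator at the beginning of each wire, where it acts trivially, and move it forward through the run.

- Under operations 2 it transforms exactly as the label does, because reflection in the diagonal exchanges the two supports.
- It commutes with operations 5.
- Under growth it extends trivially to the new qubits. Under shrinking or transversal measurement, its measured part becomes a phase.
- In a syndrome round it can flip only the checks at $(0,2\delta-1)$ and $(2\delta-1,0)$.

Hide these flips with at most $2V$ outcome faults. Just before the noiseless round, use fewer than $6\delta$ single-qubit faults inside the three output seeds to complete the operator to a nonidentity logical Pauli $\bar P$.

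The faulty run has the same record, with the same probability, as the fault-free run. It is accepted and receives the same correction, so it outputs $\bar P|\mathrm{CCZ}\rangle$.

No nonidentity Pauli operator has $|\mathrm{CCZ}\rangle$ as an eigenstate. Indeed, a nonzero translation changes the phase polynomial $xyz$ by a polynomial of degree two, which $Z$ operators cannot cancel. A nontrivial product of $Z$ operators also changes the state. The output is therefore wrong, and fewer than $2V+6\delta$ faults were used. In particular, $f<2V+6\delta$. ∎

A factory with small seeds is also a factory with larger seeds. Whenever $f\ge12$ and the seed size is at most $f/12$, we may thus take $\delta=\lfloor f/12\rfloor$. Theorem 2 then gives more than $f/4$ syndrome rounds on patches of distance greater than $f/12$. The volume is $\Omega(f^3)$ even for one output state.

For surface codes, the factory of Theorem 1 belongs to this model with $\delta=1$. The dense factory acts only on corner qubits and extra qubits, and each row of the last transposition is a grown patch. Each column check is measured at all positions at once, using an ancilla patch, transversal CNOTs and a transversal measurement.

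This factory tolerates $\Omega(d)$ faults. A failing set of $f$ faults forces $\Pr^*\ge p^f$, whereas $\Pr^*=O(p^{cd})$ as $p\to0$. The final noiseless round obeys the same bound by Lemma 1. Since the outputs themselves occupy $\Omega(Md^2)$ qubits, we obtain the following.

**Corollary.** For transversal factories with seed size $o(d)$ that tolerate $\Omega(d)$ faults, the optimal volume for $M$ CCZ states in distance-$d$ surface codes is $\Theta(d^2(M+d))$.

## VI. Application in Large-Scale Quantum Computation

The gate set in Theorem 1(b) is computationally universal [19]. For a target error $\eta$ and a code family of polynomial length, it suffices to take $d=\Theta(\log(WD/\eta))$.

**Surface codes.** The computation has depth $O(D)$ and uses $O(d^2(W+d))$ qubits. For $W\ge d$, this is within a constant factor of the space needed to store the data, and it includes all factories. The volume per non-Clifford gate falls from order $d^3$ in Ref. [1] to $O(d^2)$.

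No fixup is delayed, and no assumption is made about the structure of the circuit. Each measurement on the data path is decoded by planar matching on a single patch. Correlated decoding is confined to the preparation of resource blocks.

**Good codes.** Taking $Q=\mathcal D$ gives depth $O(D)$ on
$$O\Big(W\log\frac{WD}{\eta}+\log^{2+\epsilon}\frac{WD}{\eta}\Big)$$
qubits. The time overhead is constant, and the space overhead is logarithmic once $W\ge\log^{1+\epsilon}(WD/\eta)$. The product of the two overheads matches that of Ref. [12], which has constant space overhead and logarithmic time overhead. That work also counts classical processing time, which we do not.

## VII. Conclusion and Discussion

Constant-time universal logic needs neither externally supplied magic states nor windows whose depth grows with the distance. In every CSS LDPC code, a logical gate has amortized volume proportional to the block length. For transversal surface-code factories, one magic state and $\Theta(d)$ magic states have the same optimal cost, $\Theta(d^3)$.

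The results are asymptotic. We have not optimized the constants or estimated the threshold, and we claim no saving at practical distances. The construction uses nonlocal connections and fast classical processing. Theorem 2 does not cover lattice surgery or general nonlocal circuits, and it does not restrict factories that need only a constant fault distance. Extending it to all geometrically local protocols remains open.

## Appendix A: Proof of Lemma 1

(a) Let $E$ lie in the neighborhood of $r$ sparse sets, under a relation of degree at most $\Delta$ on both sides. If $S\subseteq E$, one of those sets contains at least $|S|/(r\Delta)$ of the at most $\Delta|S|$ neighbors of $S$. Hence
$$\Pr{}^*(S\subseteq E)\le r\big(2^{\Delta}\theta^{1/(r\Delta)}\big)^{|S|}.$$
The statement about disjoint locations follows from submultiplicativity.

(b) Different clusters share no detector, so each has zero syndrome. If more than half of a cluster belonged to the estimate, adding the cluster would give a lighter estimate.

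In a graph of degree at most $\Delta$, consider the $\sigma$-vertex sets that contain a given set $S$ and whose components all meet $S$. There are at most $2^{\Delta\sigma}$ of them. Indeed, a breadth-first search from $S$ determines the set by recording which neighbors of each visited vertex belong to it.

Choosing a starting variable, a cluster, and the true errors inside it gives
$$\Pr{}^*\le m\sum_{\sigma\ge s}2^{(\Delta+1)\sigma}\theta^{\sigma/2},$$
which has the stated form. ∎

## Appendix B: Distillation protocols

We use punctured Reed–Solomon codes, following Refs. [14,11]. Let $q=2^s\ge32$, and set
$$r=\lfloor q/3\rfloor,\qquad k_0=\lfloor q/6\rfloor,\qquad t=\lfloor(r-k_0)/2\rfloor .$$
Choose $k_0$ *message points* of $\mathbb F_q$, and call the remaining points *positions*. Each position is stored in $s$ qubits. Encode $x\in\mathbb F_2^{k_0}$ as the uniform superposition of the evaluations, at the positions, of all polynomials of degree less than $r$ that equal $x$ at the message points.

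This is a subcode of the CSS code that allows messages in $\mathbb F_q^{k_0}$. By interpolation, the values at any $r-k_0$ positions are uniform for every message. A nonzero polynomial is nonzero on at least $q-k_0-r+1>r-k_0$ positions. Both distances therefore exceed $r-k_0$, and arbitrary errors on $t$ positions are correctable.

Choose $\kappa\in\mathbb F_q$ with $\operatorname{tr}\kappa=1$. Let $g_1,g_2,g_3$ be encoding polynomials of $x,y,z$. Their product has degree less than $q-1$, so it sums to zero over $\mathbb F_q$. Hence
$$\sum_{\text{positions }\alpha}\operatorname{tr}\big(\kappa\,g_1(\alpha)g_2(\alpha)g_3(\alpha)\big)=\sum_{j=1}^{k_0}x_jy_jz_j .$$
Each term on the left is a trilinear form in the $3s$ bits at one position. Its sign is implemented by at most $s^3$ CCZ gates.

The protocol encodes three registers and copies bits onto $|0\rangle$ ancillas with CNOTs, so that all these gates act on disjoint qubits. It applies the gates, undoes the copying, corrects errors, and unencodes. A faulty call affects only one position. We have $n_0\le qs^3$ and $q/12\le t+1\le k_0$, so (4) holds for a sufficiently large constant $q$.

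For $S$ and $T$ gates, use the punctured Reed–Muller codes of Hastings and Haah [20]. These are $[[n_0,k_0,\delta_0]]$ CSS codes on which transversal $T^\dagger$ acts as $T$ on every logical qubit. The family contains codes with $\delta_0\ge100$ and $n_0/k_0\le\delta_0^{0.678}$. With $t+1=\lceil\delta_0/2\rceil$, such a code has $n_0/k_0\le(t+1)^{0.8}$.

Encoding, applying the transversal gate, correcting and unencoding gives a protocol for $T^{\pm1}$ or $S^{\pm1}$ from calls to the inverse gate. Section IV applies with these protocols. The dense cost per state becomes $d^{0.8}\,\mathrm{polylog}(d)=O(n)$, in batches of size $d^{O(1)}$. Gate teleportation of $T$ needs only an $S$-type fixup, which proves the last sentence of Theorem 1.

## Appendix C: Decoding time

Transversal measurements of surface codes are decoded by matching. Those of dense blocks use the linear-time decoder of Ref. [17], stopped at its time bound. This preserves the failure estimates, because a sparse error has weight at least $\alpha N$ with $\Pr^*\le2^N\theta^{\alpha N}$.

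For all other windows we use the deterministic minimum-weight decoder of Zhao, Yuan and Liu (Ref. [21], Theorem 1 and Sec. IV C). On a bounded-degree matrix with $m$ columns, it works through search depths $\sigma=1,2,\dots$ and spends time $m2^{O(\sigma)}$ at depth $\sigma$. It continues past depth $\sigma$ only if, for some $j\ge\sigma/2$, a connected set of at most $3j$ variables contains $j$ true errors. For a sparse error, the count in Appendix A bounds this event by $\Pr^*\le m\theta^\sigma$.

Stop each call after depth $\min(d_A,d_B)$ in a transposition, and after depth $d$ in a measurement of $Q$. Count an unfinished call as a failure. This adds a term of the same form as that gadget's existing failure bound, so all earlier estimates remain valid.

In steps 1 and 2 of an injection, the stopping depth is $O(\log d)$. Those calls take time $\mathrm{poly}(d)$ in the worst case.

In every remaining call, the error is sparse up to logical operators unless one of boundedly many preceding gadgets failed. That event has probability at most $\mathrm{poly}(n)\theta^d$. The expected time is therefore at most
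$$\sum_{\sigma\ge1}m^22^{O(\sigma)}\theta^{\sigma-1}+m\,2^{O(d)}\,\mathrm{poly}(n)\,\theta^d=\mathrm{poly}(n)$$
for small enough $p$. Computing the Pauli corrections is linear algebra of polynomial size. This completes the proof of Theorem 1(c).
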